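\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bQ}{\underline{\mathbf{Q}}}
\newcommand{\aQ}{\widetilde{\mathbf{Q}}}
\newcommand{\aR}{\widetilde{\mathbf{R}}}
\newcommand{\SR}{\mathbf{SR}}
\newcommand{\aSR}{\widetilde{\mathbf{SR}}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Mn}{M_{\langle n\rangle}}
\newcommand{\SMn}{sM_{\langle n\rangle}}
\newcommand{\LMn}{\Lambda M_{\langle n\rangle}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Polynomials, Lie algebras and the asymptotic subrank}
\author{Claude}
\date{Autonomous unpublished manuscript}

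\begin{document}

\begin{abstract}
Strassen determined the asymptotic subrank of tight tensors in 1991.
We prove that asymptotic subrank equals asymptotic slice rank for every
torus-invariant complex tensor whose weight components have rank one in the
first factor. The weight spaces may have any dimension in all three factors.
The theorem applies to every representation of a semisimple Lie algebra, and
shows that the Lie bracket has asymptotic subrank equal to the dimension.
We also prove that for each $n\ge3$ the cubic $\tr(A^3)$ on $n\times n$ matrices
has asymptotic subrank $n^2$, exactly that of matrix multiplication.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{subrank} $\Q(T)$ of a tensor $T\in V_1\ot V_2\ot V_3$ is the largest
$r$ for which linear maps on the three factors send $T$ to the unit tensor
$\langle r\rangle=\sum_{i=1}^r e_i\ot e_i\ot e_i$. Its growth rate on Kronecker
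powers, $\aQ(T)=\lim_k\Q(T^{\bt k})^{1/k}$, is the \emph{asymptotic subrank}.
This number and the asymptotic rank $\aR(T)$ are the two ends of Strassen's
asymptotic spectrum of $T$ \cite{Str88}, which is now known to be an interval
\cite{VZ}. Together they limit what $T$ can say about the exponent $\omega$ of
matrix multiplication: a bound obtained by extracting matrix products from powers
of $T$ is at least $2\log\aR(T)/\log\aQ(T)$ \cite{CVZbar}; see also \cite{Alm}.

The \emph{slice rank} $\SR(T)$ is the least value of $\sum_j\dim K_j$ over
subspaces $K_j\subset V_j$ such that $T$ vanishes in $\bigotimes_jV_j/K_j$.
Let $\aSR(T)=\lim_k\SR(T^{\bt k})^{1/k}$. Tao's lemma \cite{Tao} gives
\begin{equation}\label{eq:upper}
\aQ(T)\le\aSR(T).
\end{equation}
Christandl, Vrana and Zuiddam \cite{CVZ} showed that $\aSR(T)$ exists and is the
minimum of their quantum functionals, so it can be read off from the moment
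polytope of $T$. Whether \eqref{eq:upper} is always an equality is a basic open
problem about the asymptotic spectrum. Strassen's theorem \cite{Str91} gives
equality for tight tensors, such as the matrix multiplication tensor $\Mn$, for
which $\aQ(\Mn)=n^2$. For a general tensor in $(\C^N)^{\ot3}$ the right side of
\eqref{eq:upper} is $N$, while his lower bound \cite{Str88} is $N^{2/3}$.

Chiantini, Hauenstein, Ikenmeyer, Landsberg and Ottaviani \cite{CHILO} proposed
to approach $\omega$ through the splitting $\Mn=\SMn+\LMn$. The symmetric part
$\SMn$ is the cubic $\tr(A^3)$, and the skew part $\LMn$ is, up to scale, the
bracket of $\mathfrak{gl}_n$. They proved that the ranks of $\SMn$ grow with
exponent $\omega$. Both parts are invariant under the diagonal torus, but the zero
weight space is large, so this torus does not make them tight. Our goal is to
determine the asymptotic subrank in the presence of such weight multiplicities.

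A \emph{grading} of $T$ by a lattice $\Lambda$ consists of decompositions
$V_j=\bigoplus_{x\in\Lambda}V_j[x]$ into \emph{weight spaces} such that
\[
T=\sum_{x+y+z=0}T_{xyz},\qquad T_{xyz}\in V_1[x]\ot V_2[y]\ot V_3[z].
\]
Equivalently, a torus acts on the three factors and fixes $T$. We call the nonzero
$T_{xyz}$ the \emph{components}. The \emph{width} of the grading is the least $m$
such that each component is a sum of $m$ tensors of the form $a\ot A$, with
$a\in V_1$ and $A\in V_2\ot V_3$. A tensor is \emph{tight} if it has a grading with
all weight spaces of dimension at most one. Such a grading has width one. Width one
itself places no bound on the weight spaces, and the vectors $a$ belonging to
different components may satisfy arbitrary linear relations.

\begin{thm}\label{thm:main}
If a complex tensor $T$ has a grading of width $m$, then
\[
\aSR(T)/m^2\le\aQ(T)\le\aSR(T).
\]
In particular, $\aQ(T)=\aSR(T)$ whenever $T$ has a grading of width one.
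\end{thm}

When the components have rank one, there is also a version without Kronecker
powers. Write $\bQ(T)$ for the \emph{border subrank}, the largest $r$ such that $T$
degenerates to $\langle r\rangle$.

\begin{thm}\label{thm:oneshot}
Suppose $\dim V_j\le N$ for all $j$, where $N\ge2$, and $T$ has a grading whose
components have rank one. Then $\bQ(T)\ge c\,\SR(T)/\log^2N$ for an absolute
constant $c>0$.
\end{thm}

The laser method \cite{Str87,CW,Str91} keeps at most one component in each weight
space of $T^{\bt k}$. For the root grading of $\mathfrak{sl}_3$ this yields at most
$8\cdot2^{-1/4}$ instead of $8$. We keep many components in one weight space, and
show that they can be made nearly linearly independent. Letting components share a
block is also the theme of Duan, Wu and Zhou \cite{DWZ}, who work with coordinate
subspaces. To treat subspaces in arbitrary position we use a change of inner product
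in the manner of Barthe \cite{Bar} and Forster \cite{For}. Components of large rank
are then pulled apart by the separation identity from OpenAI's recent proof that
$\omega\le9/4$ \cite{OAI}.

After the preparations of \S\ref{sec:graded}, we prove Theorem~\ref{thm:main} in
\S\ref{sec:width} and Theorem~\ref{thm:oneshot} in \S\ref{sec:unit}. We do not
improve the bound on $\omega$, and we do not decide whether \eqref{eq:upper} is an
equality for all tensors.

\subsection{Explicit asymptotic subranks}

\begin{thm}\label{thm:explicit}
\mbox{ }
\begin{enumerate}
\item\label{it:mod} Let $\fg$ be a complex semisimple Lie algebra, $V$ a
finite-dimensional $\fg$-module, and $T_V\in\fg^*\ot V^*\ot V$ the action. Then
$\aQ(T_V)=\aSR(T_V)$. If $\fg$ is simple and $V$ is irreducible and nontrivial, this
number is $\min(\dim\fg,\dim V)$.
\item\label{it:lie} The bracket of a complex semisimple Lie algebra $\fg$ has
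asymptotic subrank $\dim\fg$. In particular $\aQ(\LMn)=n^2-1$.
\item\label{it:cubic} If $n\ge3$ and $n$ divides $k$, then
\[
\bQ\bigl(\SMn^{\bt k}\bigr)\ge\frac{n^{2k}}{128(k+1)}.
\]
Consequently $\aQ(\SMn)=n^2=\aQ(\Mn)$ for every $n\ge3$.
\end{enumerate}
\end{thm}

Parts \eqref{it:mod} and \eqref{it:lie} are proved in \S\ref{sec:lie}, and part
\eqref{it:cubic} in \S\ref{sec:cubic}. For a complex symmetric tensor, the
asymptotic subrank does not change if the three linear maps are required to coincide
\cite{CFTZ}. So part \eqref{it:cubic} says that the cubic $\SMn^{\bt k}$, which has
$n^{2k}$ variables, has a linear section that is a Fermat cubic in $n^{2k-o(k)}$
variables.

\subsection*{Notation and conventions}
All spaces are complex and finite-dimensional. The letter $c$ denotes positive
absolute constants. We write $S\unrhd T$ when $T$ is a limit of images of $S$ under
linear maps on the factors. This relation is transitive and is compatible with
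$\oplus$ and $\bt$.

The $j$th \emph{support} of a tensor is the image of its flattening in $V_j$.
Components are indexed by their weights $e=(x_e,y_e,z_e)$. The $j$th support of
component $e$ is $V_e^j$. Once an inner product is chosen, $\Pi_e^j$ is the orthogonal
projector onto $V_e^j$. We put $I_{12}(g)=\sum_{i=1}^ge_i\ot e_i\ot1$, and define
$I_{13}(g)$ and $I_{23}(g)$ in the same way.

We use two theorems of Strassen. The first \cite{Str88} states that $\aQ(T)$ is the
minimum of $\lambda(T)$ over the nonnegative functions $\lambda$ on tensors that are
additive under $\oplus$, multiplicative under $\bt$, monotone under $\unrhd$, and
equal to $1$ on $\langle1\rangle$. Hence $\aQ$ is monotone under $\unrhd$ and
superadditive, $\aQ\ge\bQ$, and
\begin{equation}\label{eq:cancel}
\aQ(T\bt\langle r\rangle)=r\,\aQ(T).
\end{equation}
The second \cite{Str87} is his border subrank bound for rectangular matrix
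multiplication: for $1\le d\le g$,
\begin{equation}\label{eq:mm}
\bQ\bigl(I_{23}(d)\bt I_{12}(g)\bt I_{13}(g)\bigr)\ge dg-\lfloor d^2/4\rfloor\ge\tfrac34dg.
\end{equation}

\section{Graded tensors}\label{sec:graded}

We may take $\Lambda=\Z$. Indeed, a homomorphism $\Lambda\to\Z$ that is injective on
the finitely many weights changes neither the weight spaces nor the components.

\subsection{Sampling the components}

The following is a form of the hashing arguments of \cite{Str87,CW,Str91}.

\begin{lemma}\label{lem:sample}
Let $S=\sum_{e\in E}S_e$ be a graded tensor, let $M\ge1$ be an integer, and put
$p=1/(16M)$. There is a random subset $E_0\subset E$ such that:
\begin{enumerate}
\item $S\unrhd\sum_{e\in E_0}S_e$ for every outcome;
\item $\Pr[e\in E_0]=p$ for each $e$;
\item $\Pr[e,f\in E_0]\le p/(2M)$ if $e\ne f$ have the same weight in some factor.
\end{enumerate}
\end{lemma}

\begin{proof}
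Choose $\xi,\alpha,\beta$ independently and uniformly in $\mathbb R/2M\Z$. Set
\[
u(x)=\xi x+\alpha,\qquad v(y)=\xi y+\beta,\qquad w(z)=-\xi z+\alpha+\beta,
\]
so that $u+v=w$ on each component. Delete $V_1[x]$ unless $u(x)$ is at distance less
than $1/4$ from some $i(x)\in\{0,\dots,M-1\}$. Do the same for $V_2[y]$, and call the
integer $j(y)$. Let $l(z)\in\{0,\dots,2M-1\}$ be nearest to $w(z)$. On each remaining
component $l=i+j$.

Multiply the weight spaces of the three factors by $t^{2i^2}$, $t^{2j^2}$ and
$t^{-l^2}$ respectively. A component is then multiplied by $t^{(i-j)^2}$. Let $E_0$
consist of the remaining components with $i=j$. Letting $t\to0$ proves (1).

For fixed $e$, the variables $u(x_e)$, $v(y_e)$ and $\xi$ are independent and uniform.
Thus $\Pr[e\in E_0]=M(4M)^{-2}=p$.

If $f\ne e$ shares a weight with $e$, then the integer $h=(x_f-y_f)-(x_e-y_e)$ is
nonzero. So, given $u(x_e)$ and $v(y_e)$, the variable
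\[
u(x_f)-v(y_f)=u(x_e)-v(y_e)+h\xi
\]
is uniform. For $f$ to belong to $E_0$ this variable must lie in $(-1/2,1/2)$, which
proves (3).
\end{proof}

The \emph{overlap} of a family of subspaces $W_e\subset V$ is
$\sum_e\dim W_e-\dim\sum_eW_e$. It is the dimension of the kernel of
$\bigoplus_eW_e\to V$, so it cannot increase when the $W_e$ are replaced by subspaces.
We estimate it by a standard Gram matrix argument; compare \cite{BDWY}.

\begin{lemma}\label{lem:gram}
Let $\Pi_e$ be the orthogonal projector onto $W_e$, for any inner product on $V$. The
overlap of the $W_e$ is at most $\sum_{e\ne f}\tr(\Pi_e\Pi_f)$, where the sum is over
ordered pairs.
\end{lemma}

\begin{proof}
List orthonormal bases of the $W_e$ and let $G$ be the Gram matrix of the list. The
sum in the statement is $\tr((G-I)^2)$. The overlap is the multiplicity of $-1$ as an
eigenvalue of the Hermitian matrix $G-I$.
\end{proof}

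\subsection{Spreading the components}

The next lemma is a variant of the scaling theorems of \cite{Bar,For,BCCT}. We include
a proof.

\begin{lemma}\label{lem:scale}
Let $W_e\subset V$ be finitely many subspaces, with weights $w_e>0$. Suppose that
$\sum_ew_e\dim(W_e\cap U)\le\dim U$ for every subspace $U\subset V$. Then, for some
inner product on $V$, the orthogonal projectors satisfy $\sum_ew_e\Pi_e\preceq2I$.
\end{lemma}

\begin{proof}
Fix a reference inner product. For Hermitian forms $0\prec G\preceq I$ put
\[
\phi(G)=\sum_ew_e\log\det(G|_{W_e})-2\log\det G.
\]
We first show that $\phi$ attains its minimum.

Let $u_1,\dots,u_N$ be an orthonormal basis and $U_s=\langle u_1,\dots,u_s\rangle$.
Let $J_e$ be the set of $s$ at which $\dim(W_e\cap U_s)$ increases. The Pl\"ucker
coordinate of $W_e$ indexed by $J_e$ is nonzero, and by hypothesis
\begin{equation}\label{eq:jumps}
\sum_ew_e\,|J_e\cap\{1,\dots,s\}|\le s\qquad(1\le s\le N).
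\end{equation}
The same coordinates stay bounded away from zero for nearby bases. By compactness of
the unitary group, every orthonormal basis admits sets $J_e$ satisfying
\eqref{eq:jumps} whose normalized Pl\"ucker coordinates have modulus at least a fixed
$\delta>0$.

Apply this to an eigenbasis of $G$, with eigenvalues $\exp(-\gamma_i)$ and
$\gamma_1\ge\dots\ge\gamma_N\ge0$. The Cauchy--Binet formula gives
\[
\log\det(G|_{W_e})\ge2\log\delta-\sum_{i\in J_e}\gamma_i.
\]
Summation by parts with \eqref{eq:jumps} gives
$\sum_ew_e\sum_{i\in J_e}\gamma_i\le\sum_i\gamma_i$. Hence
$\phi(G)\ge\sum_i\gamma_i+2(\sum_ew_e)\log\delta$. The sublevel sets of $\phi$ are
therefore compact, and a minimizer $G$ exists.

Use $G$ as the inner product, and let $v$ be a unit vector. For $0\le s<1$ the form
$G(a,a)-s|G(a,v)|^2$ lies in the domain of $\phi$. Passing to it changes $\phi$ by
\[
\sum_ew_e\log\bigl(1-s\|\Pi_ev\|^2\bigr)-2\log(1-s).
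\]
The derivative at $s=0$ is nonnegative, so $\sum_ew_e\|\Pi_ev\|^2\le2$.
\end{proof}

Slice rank enters through the following lemma. Its proof removes the subspaces in which
the components are too concentrated.

\begin{lemma}\label{lem:spread}
Let $T\ne0$ be graded, with $\dim V_j\le N$ and $N\ge2$. There is a quotient $S$ of $T$
by graded subspaces with the following property. If $S$ has $q$ components, then $q\ge1$,
and there are inner products making the weight spaces orthogonal and a number $\Delta$
such that
\begin{equation}\label{eq:spread}
\sum_e\frac{\Pi_e^j}{\dim V_e^j}\preceq\Delta I\quad(j=1,2,3),
\qquad \frac q\Delta\ge c\,\frac{\SR(T)}{\log^2N}.
\end{equation}
\end{lemma}

\begin{proof}
Put $H(d)=\sum_{i=1}^d1/i$. For a triple $K=(K_1,K_2,K_3)$ of graded subspaces, let
$|K|=\sum_j\dim K_j$. Let $\Psi(K)=\sum_{e,j}H(\dim V_e^j)$, computed for the components
of the quotient of $T$ by $K$. Set
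\[
\sigma=\frac{\SR(T)}{2\log(1+\Psi(0))}.
\]
Choose $K$ to minimize $|K|+\sigma\log(1+\Psi(K))$, a function that takes finitely many
values, and let $S$ be the quotient. Comparison with $K=0$ gives $|K|\le\SR(T)/2$, so
$S\ne0$.

Let $U$ be a subspace of a weight space in the $j$th factor of $S$. Dividing further by
$U$ lowers $\dim V_e^j$ by $\dim(V_e^j\cap U)$ and enlarges no support. So it lowers
$\Psi$ by at least $\sum_e\dim(V_e^j\cap U)/\dim V_e^j$. Minimality and concavity of the
logarithm give
\[
\dim U\ge\frac{\sigma}{1+\Psi(K)}\sum_e\frac{\dim(V_e^j\cap U)}{\dim V_e^j}.
\]
Apply Lemma~\ref{lem:scale} in each weight space, and declare different weight spaces
orthogonal. This gives the first part of \eqref{eq:spread} with
$\Delta=2(1+\Psi(K))/\sigma$. The second part follows from $\Psi(K)\le3qH(N)$ and
$\Psi(0)\le3N^2H(N)$.
\end{proof}

\subsection{Case of unit components}\label{sec:unit}

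\begin{prop}\label{prop:unit}
Let $S\ne0$ be a graded tensor in which each component $e$, viewed on its supports, is
isomorphic to a unit tensor $\langle d_e\rangle$. Suppose the weight spaces are orthogonal
and $\sum_e\Pi_e^j\preceq\Delta I$ for $j=1,2,3$. Then
\[
\bQ(S)\ge\frac1{128\Delta}\sum_ed_e.
\]
\end{prop}

\begin{proof}
We first check that the image of $\langle r\rangle$ under three maps with kernels of
dimensions $\kappa_1,\kappa_2,\kappa_3$ has subrank at least $r-\sum_j\kappa_j$. That image
is the form $\sum_sf(s)g(s)h(s)$ restricted to subspaces $U_j\subset\C^r$ of codimension
$\kappa_j$. Choose coordinate sets $J_1\supset J_2\supset J_3$, losing at most $\kappa_j$
coordinates at step $j$, such that the projections
\[
U_1\to\C^{J_1},\qquad U_2\cap\C^{J_1}\to\C^{J_2},\qquad U_3\to\C^{J_3}
\]
are onto. For $i\in J_3$, lift the $i$th coordinate vector through these maps to
$f_i,g_i,h_i$. Then $\sum_sf_i(s)g_j(s)h_l(s)=g_j(i)h_l(i)=\delta_{ij}\delta_{il}$, as
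required.

Now put $D=\sum_ed_e$. Since $\Delta\ge1$, the integer $M=\lceil3\Delta\rceil$ is at most
$4\Delta$. Apply Lemma~\ref{lem:sample}. The tensor $\sum_{e\in E_0}S_e$ is an image of the
unit tensor of size $\sum_{e\in E_0}d_e$, with $\kappa_j$ the overlap of the $j$th supports.
Components with different $j$th weights have orthogonal $j$th supports. So
Lemmas~\ref{lem:sample} and~\ref{lem:gram} give $\E\kappa_j\le pD\Delta/(2M)\le pD/6$. Hence
\[
\bQ(S)\ge\E\Bigl[\sum_{e\in E_0}d_e-\sum_j\kappa_j\Bigr]\ge\frac{pD}2\ge\frac D{128\Delta}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oneshot}]
The components of the quotient in Lemma~\ref{lem:spread} again have rank one. Apply
Proposition~\ref{prop:unit} with all $d_e=1$.
\end{proof}

\section{Tensors of small width}\label{sec:width}

Theorem~\ref{thm:main} follows from an estimate for a single tensor.

\begin{prop}\label{prop:width}
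If $T$ has a grading of width at most $m$, and $\dim V_j\le N$ with $N\ge2$, then
\[
\aQ(T)\ge c\,\frac{\SR(T)}{m^2\log^4N}.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The tensor $T^{\bt k}$ is graded by $\Lambda^k$. Its components are Kronecker products of
components of $T$, so the width is at most $m^k$. Proposition~\ref{prop:width} gives
\[
\aQ(T)^k=\aQ(T^{\bt k})\ge c\,\frac{\SR(T^{\bt k})}{m^{2k}(k\log N)^4}.
\]
Take $k$th roots and let $k\to\infty$. The upper bound is \eqref{eq:upper}.
\end{proof}

\subsection{Two degenerations}

The first degeneration makes the supports in one factor independent, at a total cost equal
to their overlap.

\begin{lemma}\label{lem:greedy}
Let $S=S_1+\dots+S_r$, let $W_i$ be the $j$th support of $S_i$, and put $F_i=W_1+\dots+W_i$.
Suppose that a one-parameter subgroup acting on the other two factors multiplies $S_i$ by
$t^{w_i}$, where $w_1<\dots<w_r$. Then $S\unrhd\sum_iS_i'$, where the $j$th factor is now
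$\bigoplus_iF_i/F_{i-1}$ and $S_i'$ is the image of $S_i$ under $F_i\to F_i/F_{i-1}$.
\end{lemma}

\begin{proof}
Choose a complement $G_i$ of $F_{i-1}$ in $F_i$. Apply the subgroup and multiply each $G_i$
by $t^{-w_i}$. For $h\le i$, the part of $S_i$ in $G_h$ is multiplied by $t^{w_i-w_h}$. Only
the part with $h=i$ survives as $t\to0$.
\end{proof}

The second is the separation identity of \cite{OAI}, called untwisting in \cite{Li}. We use
its polynomial form; see \cite{Lu,Zho}.

\begin{lemma}\label{lem:sep}
Let $S=\sum_{i=0}^{g-1}S_i$ with $S_i\in U_i\ot W_i\ot V_3$, where $V_1=\bigoplus_iU_i$ and
$V_2=\bigoplus_iW_i$. Then
\[
S\bt\langle2g\rangle\unrhd\Bigl(\bigoplus_iS_i\Bigr)\bt I_{12}(g).
\]
\end{lemma}

\begin{proof}
By polynomial interpolation, $\langle2g\rangle$ maps to
$\sum_{u,h=0}^{g-1}e_u\ot e_{u+h}\ot e_h$. Give $U_i\ot e_u$ the weight $i^2+2iu$, give
$W_i\ot e_v$ the weight $-2iv$, and give $V_3\ot e_h$ the weight $h^2$. The term indexed by
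$(i,u,h)$ has total weight $(i-h)^2$. The terms of weight zero form the stated tensor.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:width}}

We may assume $T\ne0$. Take $S$, $q$ and $\Delta$ from Lemma~\ref{lem:spread}. The grading of
$S$ has width at most $m$, so $\dim V_e^1\le m$. By \eqref{eq:spread}, $m\Delta\ge1$.

Let $d_e$ be the largest rank of a matrix obtained by contracting $S_e$ with a linear form on
the first factor. Then $\dim V_e^2$ and $\dim V_e^3$ are at most $md_e$. Put $\ell=2+\log_2N$.
For some power of two $g$, the set
\[
E^*=\{e:\ g/2<d_e\le g\}
\]
has cardinality $q^*\ge q/\ell$. Set $M=\lceil5\ell m^2\Delta\rceil\le6\ell m^2\Delta$ and
$p=1/(16M)$.

\smallskip\noindent\emph{Step 1: random choices.}
Sample $E_0$ as in Lemma~\ref{lem:sample}. Independently, give each weight $y$ of the second
factor a color $\chi(y)$, and give each component $e$ a color $\chi'(e)$. All colors are
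independent and uniform in $\{0,\dots,g-1\}$. Define
\begin{gather*}
X_1=\sum_{e\ne f\in E_0}\tr(\Pi_e^1\Pi_f^1),\\
X_2=\sum_{\substack{e\ne f\in E_0\cap E^*\\ \chi'(e)=\chi'(f)}}\tr(\Pi_e^2\Pi_f^2),\qquad
X_3=\sum_{\substack{e\ne f\in E_0\cap E^*\\ \chi(y_e)=\chi(y_f)}}\tr(\Pi_e^3\Pi_f^3).
\end{gather*}
A pair contributes to $X_j$ only if its members share their $j$th weight, so
Lemma~\ref{lem:sample}(3) applies. A pair contributing to $X_3$ has $z_e=z_f$, and hence
$y_e\ne y_f$. So in both $X_2$ and $X_3$ the colors agree with probability $1/g$.

By \eqref{eq:spread} we have $\sum_f\Pi_f^1\preceq m\Delta I$, and
$\sum_{f\in E^*}\Pi_f^j\preceq mg\Delta I$ for $j=2,3$. Therefore
\[
\E X_1\le\frac p{2M}\,qm^2\Delta\le\frac{pq^*}{10},\qquad
\E X_j\le\frac p{2Mg}\,q^*(mg)^2\Delta\le\frac{pq^*g}{10}\quad(j=2,3).
\]
Since $\E|E_0\cap E^*|=pq^*$, we can fix an outcome for which
\begin{equation}\label{eq:D}
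D:=\frac g2\bigl(|E_0\cap E^*|-X_1\bigr)-X_2-X_3\ge\frac{pq^*g}4.
\end{equation}

\smallskip\noindent\emph{Step 2: the first factor.}
Degenerate $S$ to $\sum_{e\in E_0}S_e$. For a large integer $L$ the numbers $Ly_e+z_e$ are
distinct. Multiplying $V_2[y]$ by $t^{Ly}$ and $V_3[z]$ by $t^z$ therefore lets us apply
Lemma~\ref{lem:greedy} in the first factor. The first supports have overlap at most $X_1$, by
Lemma~\ref{lem:gram}. So the first support is mapped injectively for all but at most $X_1$ of
the components. Let $E_1$ be the set of components in $E_0\cap E^*$ for which it is mapped
injectively.

The first supports are now independent, so we may apply a separate linear map to each. We
delete the components outside $E_1$ and contract each of the others to a matrix of rank $d_e$.
This gives
\[
S\unrhd S'=\sum_{e\in E_1}a_e\ot A_e,\qquad A_e\in V_e^2\ot V_e^3,
\]
with the $a_e$ linearly independent. Each $A_e$ has rank at most $g$, and the ranks add up to
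at least $\frac g2(|E_0\cap E^*|-X_1)$.

\smallskip\noindent\emph{Step 3: the third factor.}
Group the terms of $S'$ by the color $\chi(y_e)$. Different groups use independent subspaces in
the first two factors. By Lemma~\ref{lem:sep}, $S'\bt\langle2g\rangle$ degenerates to the direct
sum of the groups, multiplied by $I_{12}(g)$.

The $a_e$ can be scaled separately, so we may apply Lemma~\ref{lem:greedy} in the third factor
of each group. This lowers the sum of the matrix ranks in a group by the overlap of its third
supports. By Lemma~\ref{lem:gram}, the total loss is at most $X_3$. Thus
\[
S'\bt\langle2g\rangle\unrhd S''\bt I_{12}(g),\qquad S''=\sum_{e\in E_1}a_e\ot A_e',
\]
where the third supports of the terms are independent, and the second support of term $e$ is
contained in $V_e^2$.

\smallskip\noindent\emph{Step 4: the second factor.}
Group the terms of $S''$ by the color $\chi'(e)$. Different groups use independent subspaces in
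the first and third factors. Repeat Step 3 with the second and third factors exchanged. The
total loss of rank is at most $X_2$, and the terms become independent in all three factors.
Altogether,
\[
T\bt\langle4g^2\rangle\unrhd\bigoplus_eI_{23}(r_e)\bt I_{12}(g)\bt I_{13}(g),
\qquad 1\le r_e\le g,\quad\sum_er_e\ge D.
\]
Now \eqref{eq:cancel} and \eqref{eq:mm} give $4g^2\aQ(T)\ge\frac34gD$. By \eqref{eq:D},
\[
\aQ(T)\ge\frac{3pq^*}{64}\ge c\,\frac q{\ell^2m^2\Delta}.
\]
The second part of \eqref{eq:spread} completes the proof. \qed

\section{The tensor $\LMn$ and Lie algebras}\label{sec:lie}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}, parts \eqref{it:mod} and \eqref{it:lie}]
Grade $\fg^*$, $V^*$ and $V$ by the weights of a Cartan subalgebra $\mathfrak h$. A root vector
$X_\alpha$ contributes the components $X_\alpha^*\ot(X_\alpha|_{V[\mu]})$. The algebra
$\mathfrak h$ acts on $V[\mu]$ through the single linear form $\mu$, so it contributes the
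components $\mu\ot\mathrm{id}_{V[\mu]}$. The width is thus at most one, and
Theorem~\ref{thm:main} gives $\aQ(T_V)=\aSR(T_V)$.

Now let $\fg$ be simple and $V$ irreducible and nontrivial. Choose inner products invariant
under a compact form of $\fg$. By Schur's lemma, each flattening of $T_V$ has scalar Gram
matrix. The same then holds for $S=T_V^{\bt k}\in W_1\ot W_2\ot W_3$.

Suppose $S$ vanishes modulo $K_1,K_2,K_3$, and let $P_j$ be the orthogonal projector onto $K_j$,
acting in factor $j$. Then
\[
S=P_1S+(1-P_1)P_2S+(1-P_1)(1-P_2)P_3S
\]
is an orthogonal decomposition. Hence
\[
\|S\|^2\le\sum_j\|P_jS\|^2=\|S\|^2\sum_j\frac{\dim K_j}{\dim W_j}.
\]
It follows that $\SR(S)\ge\min_j\dim W_j=\min(\dim\fg,\dim V)^k$. The reverse inequality is
immediate, and \eqref{it:mod} is proved.

Taking $V=\fg$ proves \eqref{it:lie} for simple $\fg$. The bracket of a semisimple algebra is
the direct sum of the brackets of its simple ideals, and $\aQ$ is superadditive. Finally, $\LMn$
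vanishes when any argument is a scalar matrix. Its restriction to traceless matrices is, under
the trace pairing, a multiple of the bracket of $\mathfrak{sl}_n$.
\end{proof}

\section{The polynomial $\SMn$}\label{sec:cubic}

The grading of $\SMn$ by the diagonal torus has width $n$, so Theorem~\ref{thm:main} does not
give the exact value. However, the one component responsible for this is a unit tensor, and we
can use Proposition~\ref{prop:unit}.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}, part \eqref{it:cubic}]
In terms of the matrix entries $x_{ij}$,
\[
2\,\SMn=\sum_{i,j,l}\bigl(x_{ij}\ot x_{jl}\ot x_{li}+x_{jl}\ot x_{ij}\ot x_{li}\bigr).
\]
Give $x_{ij}$ the weight $\varepsilon_i-\varepsilon_j\in\Z^n$. The components fall into five
kinds:
\begin{itemize}
\item the monomials in this sum with $i,j,l$ distinct (one kind);
\item the tensors $(x_{ii}+x_{ll})\ot x_{il}\ot x_{li}$ with $i\ne l$, and their two cyclic
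rotations (three kinds);
\item the tensor $2\sum_ix_{ii}\ot x_{ii}\ot x_{ii}$ (one kind).
\end{itemize}
Each component is isomorphic to $\langle1\rangle$ or to $\langle n\rangle$.

Let $Z$ be the span of the $x_{ii}$, and let $O$ be the span of the other entries. Make the
$x_{ij}$ with $i\ne j$ orthonormal and orthogonal to $Z$. Since $n\ge3$, the vectors
$v_{il}=x_{ii}+x_{ll}$ with $i\ne l$ span $Z$. So there is a unique inner product on $Z$ for
which $\sum_{i\ne l}v_{il}v_{il}^*=I$. By uniqueness it is invariant under permutations of the
indices, so the $v_{il}$ all have the same length. It follows that, for each kind and each $j$,
the sum of $\Pi_e^j$ over the components of that kind is a multiple of the projector onto $Z$ or
onto $O$.

Let $W\subset(Z\oplus O)^{\ot k}$ be the sum of the products of copies of $Z$ and $O$ in which $Z$
occurs exactly $k/n$ times. Its dimension is the largest term in the binomial expansion of
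$(n+(n^2-n))^k$. Therefore $\dim W\ge n^{2k}/(k+1)$.

Project each factor of $\SMn^{\bt k}$ to $W$ and call the result $S$. A component of $\SMn^{\bt k}$
is a product of $k$ components of $\SMn$, so it is a unit tensor $\langle d_e\rangle$. It either
survives unchanged or is deleted, and which of these happens depends only on how often each kind
occurs in it. Some components survive: take the last kind $k/n$ times and the first kind in the
remaining positions.

For a fixed surviving word of $k$ kinds, the sum of the $\Pi_e^j$ is a multiple of the projector
onto one of the products that make up $W$. The set of surviving words is invariant under
permutations of the $k$ positions, which act transitively on these products. So the sum over all
components of $S$ is scalar on $W$. Taking traces,
\[
\sum_e\Pi_e^j=\Delta I_W\quad(j=1,2,3),\qquad \Delta=\frac{\sum_ed_e}{\dim W}.
\]
Proposition~\ref{prop:unit} gives $\bQ(S)\ge\dim W/128$, which is the stated bound. Taking $k$th
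roots gives $\aQ(\SMn)\ge n^2$. The reverse inequality holds because the factors have dimension
$n^2$.
\end{proof}

\begin{rem}
\upshape
The argument does not cover $\tr(A^3)$ on traceless matrices, where the component of weight zero is
a hyperplane section of the Fermat cubic. Nor does it give the exact value for tensors without torus
symmetry. We ask whether \eqref{eq:upper} is an equality for every smooth plane cubic.
\end{rem}

\end{document}
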